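\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tA}{\mathsf{A}_2}
\newcommand{\bS}{\overline{S}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bX}{\overline{X}}

\title{Triple covers of K3 surfaces with Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify the branch loci of the normal triple covers $X\to S$ of a K3 surface with $\kappa(X)=0$, without assuming that the cover is Galois. There are exactly $23$ types: two are Galois, eighteen come from symplectic actions of $\mathfrak S_3$ or from isogenies of genus one fibrations, and three have a Galois closure of general type. The Tschirnhausen bundle of such a cover splits only in the Galois case, which answers a question of Garbagnati and Penegini. We also show that their criterion for the Kodaira dimension of a Galois triple cover holds for every triple cover with $p_g\geq 3$, and that this bound is sharp.
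\end{abstract}
\maketitle

\section{Introduction}

A dominant rational map of degree three from a K3 or an Abelian surface to a K3 surface $S$ amounts to a normal triple cover $f\colon X\to S$ with $\kappa(X)=0$. The Galois maps are well understood, see \cite{B98,X96}. For maps which need not be Galois, numerical restrictions are given in \cite{D09} and lattice theoretic ones in \cite{BSV}.

Triple covers of K3 surfaces were studied systematically by Garbagnati and Penegini \cite{GP}. Let $B$ be the reduced branch locus of $f$. Put $\nu(B)=0$, $1$ or $2$ according as the intersection matrix of its irreducible components is negative definite, is negative semidefinite and degenerate, or has a positive eigenvalue. The classification \cite[Theorem 1.2]{GP} says that for a \emph{Galois} cover $\kappa(X)=\nu(B)$, and that if $\kappa(X)=0$ then $B$ consists of six or nine $A_2$-configurations. For non-Galois covers they give examples, divided according to whether the Tschirnhausen bundle $\EE$, defined by $f_*\oo_X=\oo_S\oplus\EE$, is a sum of line bundles (the \emph{split} case) or not. They ask whether non-split covers with $\kappa(X)=0$ exist.

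The purpose of this paper is to remove the Galois hypothesis. We say that a connected component $D$ of $B$ is
\begin{itemize}
\item of \emph{type $\tA$} if it consists of two smooth rational curves meeting transversally at one point, and $f$ is totally ramified over both;
\item of \emph{type $\tC_c$}, $c\geq0$, if it is an irreducible rational curve whose singularities are $c$ ordinary cusps, $f$ is simply branched along $D$, and $f$ is totally ramified over each cusp. In this case $D^2=2c-2$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $f\colon X\to S$ be a normal triple cover of a K3 surface. Then $\kappa(X)=0$ if and only if every connected component of $B$ is of type $\tA$ or $\tC_c$. In this case one of the following holds.
\begin{enumerate}
\item $f$ is Galois and $B$ is of type $6\tA$ or $9\tA$.
\item $f$ is not Galois and $B$ is of type $m\tC_1+4j\tC_0+b\tA$, where
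\[ m+3j+2b=12,\qquad (m,j)\neq(0,0). \]
\item $f$ is not Galois and $B$ is of type
\[ \tC_2+9\tC_0+2\tA,\qquad \tC_3+6\tC_0+3\tA\qquad\text{or}\qquad \tC_4+3\tC_0+4\tA. \]
\end{enumerate}
All these $2+18+3$ types occur. The surface $X$ is birational to an Abelian surface for the type $9\tA$, and to a K3 surface otherwise. In case $(2)$ the Galois closure has Kodaira dimension $0$ if $m=0$ and $1$ if $m>0$. In case $(3)$ it is of general type.
\end{theorem}

In Section \ref{sec:local} we collect some local facts. In Section \ref{sec:branch} we determine the possible components of $B$, and we answer the question above.

\begin{theorem}\label{split}
Let $f\colon X\to S$ be a normal triple cover of a K3 surface with $\kappa(X)=0$. Then $\EE$ splits if and only if $f$ is Galois. In particular, all the covers in cases $(2)$ and $(3)$ of Theorem \ref{main} are non-split.
\end{theorem}

This also corrects the assertion in \cite[Theorem 1.1]{GP} that split non-Galois covers with $\kappa(X)=0$ exist; see Remark \ref{correction}.

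Section \ref{sec:indef} treats the hardest case, $\nu(B)=2$. There we attach a ternary code to the discriminant double cover. We bound its dimension from below by lattice theory, and restrict its words by the Pl\"ucker formula. Such lower bounds go back to Beauville \cite{Be80} for nodes; for codes of $A_2$ points see \cite{B98,BR,BRR}. In Section \ref{sec:ex} we construct all the types. To our knowledge the covers in case $(3)$ are new.

In Section \ref{sec:pos} we determine how far the equality $\kappa(X)=\nu(B)$ extends.

\begin{theorem}\label{kod}
Every normal triple cover $f\colon X\to S$ of a K3 surface satisfies $\kappa(X)\leq\nu(B)$. If the inequality is strict, then either
\begin{itemize}
\item[(a)] $f$ is as in Theorem \ref{main}, in case $(2)$ with $m>0$ or in case $(3)$; or
\item[(b)] $\kappa(X)=1$, $\nu(B)=2$, and the minimal model of $X$ has a canonical divisor which is one fibre, or half of a double fibre, of its elliptic fibration.
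\end{itemize}
In particular $\kappa(X)=\nu(B)$ whenever $p_g(X)\geq3$. The equality fails for some covers with $p_g(X)=1$ and for some with $p_g(X)=2$.
\end{theorem}

We do not list the branch loci in case (b), and we do not describe the irreducible components of the moduli spaces of the covers in Theorem \ref{main}.

\medskip
\noindent\textbf{Notation and conventions.} We work over $\C$, and $\zeta$ is a primitive cube root of unity. Throughout, $S$ is a projective K3 surface and $\omega$ is a nowhere vanishing $2$-form on it. A \emph{triple cover} is a finite morphism of degree $3$ from a normal irreducible surface $X$. We write $X^\circ$ for the minimal model of $X$; the invariants $\kappa(X)$ and $p_g(X)$ are those of $X^\circ$. The topological Euler number is $e$. A \emph{cusp} is always the curve singularity $y^2=x^3$, while $w^2=y^2-x^3$ is called an \emph{$A_2$ point}. A \emph{rational curve with $c$ cusps} is irreducible and has no other singularities. The $3$-adic integers are denoted by $\Z_3$.

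\section{Triple covers: local models and cuspidal curves}\label{sec:local}

\begin{say}\label{basic}
Let $f\colon X\to S$ be a triple cover and $R\subset X$ the locus where it is not \'etale. By purity $R$ is a curve. A fibre of $f$ contains at most one point of $R$, so
\[ f|_R\colon R\to B \text{ is a homeomorphism.} \]
The form $f^*\omega$ vanishes to order $1$ along a simply ramified component of $R$, and to order $2$ along a totally ramified one. The discriminant double cover of $S$ is branched exactly on the curves of simple branching. As $S$ is simply connected, $f$ is Galois if and only if there are no such curves.
\end{say}

\begin{say}\label{model}
The \emph{standard model} is the smooth surface $z^3+\alpha z+\beta=0$ over the $(\alpha,\beta)$-plane. It is simply branched along a cusp and totally ramified over the origin, and its Galois closure is $\C^2\to\C^2/\mathfrak S_3$. On it
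\[ 4\alpha^3+27\beta^2=(\alpha+3z^2)^2(4\alpha+3z^2). \]
So the branch curve pulls back to $2E+C$, where $E$ and $C$ are smooth and meet with multiplicity $2$.

The local fundamental group of the complement of a cusp is generated by two meridians. For a triple cover simply branched along the cusp, they map to two transpositions. If these are distinct, the cover is locally the standard model. If they are equal, it is the disjoint union of an \'etale sheet and of the double cover $w^2=y^2-x^3$.
\end{say}

\begin{lemma}\label{smoothpt}
Let $x\in R$ be a smooth point of $X$. Then $\operatorname{div}(f^*\omega)$ has multiplicity at most $2$ at $x$. If the multiplicity is $1$, then near $x$ either $f$ is a double cover branched on a smooth curve, or $f$ is the standard model.
\end{lemma}
\begin{proof}
This is clear if the local degree is $2$, so let it be $3$. Then $df_x\neq0$, since otherwise the local degree would be at least $4$. Hence $X$ is locally $z^3+\alpha z+\beta=0$, with $\alpha,\beta$ functions on $S$ vanishing at $f(x)$. Since $X$ is smooth, there are coordinates $(u,\beta)$ on $S$, and $(u,z)$ are coordinates on $X$. The divisor of $f^*\omega$ is given by $3z^2+\alpha$, whose restriction to $u=0$ has order $2$. As $\beta\in\mathfrak m_x^2$, the multiplicity is $1$ exactly when $(\alpha,\beta)$ are coordinates on $S$.
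\end{proof}

\begin{lemma}\label{suff}
Let $S\to\bS$ be a contraction to a surface with rational double points, and let $\bX\to\bS$ be a triple cover. Suppose that the union of its branch curves is a disjoint union of curves of type $\tC_c$, for various $c$, in the smooth locus of $\bS$. Then $\kappa(\bX)=0$.
\end{lemma}
\begin{proof}
Over a point $\C^2/G$, $G\subset SL_2(\C)$, the surface $\bX$ has points $\C^2/G'$ with $G'\subset G$, and $\omega$ generates the canonical sheaf there. Elsewhere $\bX$ is smooth, by \ref{model}. Thus $K_{\bX}=\sum E_i$, where the $E_i$ are disjoint smooth rational curves in the smooth locus. Adjunction gives $E_i^2=-1$. Contracting them gives a surface with rational double points and trivial canonical class.
\end{proof}

\begin{lemma}\label{plucker}
If a line bundle of degree $d$ on a rational curve with $c$ cusps has $n\geq1$ independent sections, then $n(d-n+1)\geq c(n-1)$. In particular, if $d=c-1$ then $n^2\leq c$.
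\end{lemma}
\begin{proof}
Pull the sections back to $\PP^1$. Their Wronskian has $n(d-n+1)$ zeros. Over a cusp no linear combination of them vanishes to order exactly $1$, so the Wronskian vanishes there to order at least $n-1$.
\end{proof}

This is the Pl\"ucker formula. The bound $n^2\leq c$ is also familiar from the theory of minimal spheres with planar ends, cf.\ \cite{KS}.

\section{Covers of Kodaira dimension zero: the branch locus}\label{sec:branch}

The next proof compares the ramification of $f$ with the exceptional curves over $X^\circ$. Dedieu \cite{D09} makes the same comparison for rational self-maps of K3 surfaces.

\begin{proposition}\label{structure}
A triple cover $f\colon X\to S$ has $\kappa(X)=0$ if and only if every connected component of $B$ is of type $\tA$ or $\tC_c$. In this case $\pi\colon X\dashrightarrow X^\circ$ is a morphism, with exceptional locus $R$.
\end{proposition}
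\begin{proof}
For the ``if'' part, contract the components of type $\tA$ and apply Lemma \ref{suff}.

Assume $\kappa(X)=0$. Since $p_g(X)\geq1$, the surface $X^\circ$ is K3 or Abelian. Let $\widetilde X\to X$ be a resolution. The pull-back of $\omega$ vanishes exactly on the exceptional curves of $\widetilde X\to X^\circ$. It vanishes on every curve contracted by $\widetilde X\to X$, because such a curve maps to a point of the smooth surface $S$. Hence $\pi$ is a morphism, and its exceptional curves are the components of $R$.

By \ref{basic} these curves have discrepancy $1$ or $2$ over $X^\circ$. Over a point $p\in X^\circ$, the only divisor of discrepancy $1$ is the exceptional curve $E$ of the blow-up of $p$. Those of discrepancy $2$ arise by blowing up a point of $E$.

Suppose that $\pi^{-1}(p)$ is a curve, with $r\geq0$ totally ramified components $F_1,\dots,F_r$. Let $X_1$ be obtained by blowing up $p$ and the $r$ corresponding points of $E$. Over a neighbourhood of $p$ the map $X\dashrightarrow X_1$ contracts no curve, so its inverse is a morphism. This morphism is either an isomorphism or the contraction of $E$.

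In the first case $X$ is smooth along $\pi^{-1}(p)$, and $\operatorname{div}(f^*\omega)=E+2\sum F_i$ there. At $E\cap F_i$ this divisor would have multiplicity $3$, so $r=0$ by Lemma \ref{smoothpt}. The same lemma and the injectivity of $f|_R$ show that $f(E)$ is a connected component of $B$ of type $\tC_c$.

In the second case $r\geq1$, and $E^2=-1-r$ on $X_1$. So on $X$ we have $F_i\cdot F_j=\frac1{r+1}-\delta_{ij}$. The curves $T_i=f(F_i)$ satisfy $f^*T_i=3F_i$, whence $T_i\cdot T_j=3F_i\cdot F_j$. In particular $T_i^2=-3r/(r+1)$. A negative irreducible curve on $S$ is smooth rational with square $-2$. Therefore $r=2$ and $T_1\cdot T_2=1$, and we get a component of type $\tA$.
\end{proof}

\begin{proposition}\label{euler}
Let $\kappa(X)=0$, and let $B$ be of type $\tC_{c_1}+\dots+\tC_{c_l}+b\tA$. If $f$ is Galois, then $l=0$, and either $b=6$ and $X^\circ$ is K3, or $b=9$ and $X^\circ$ is Abelian. Otherwise $l\geq1$, the surface $X^\circ$ is K3, and
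\begin{equation}\label{eq:48}
\sum_{i=1}^l(c_i+3)+8b=48.
\end{equation}
\end{proposition}
\begin{proof}
We have $e(B)=2l+3b$, and the locus of total branching has Euler number $\sum c_i+3b$. Hence $e(X)=72-2l-\sum c_i-6b$. Since $\pi$ contracts $R$,
\[ e(X^\circ)=e(X)-l-2b=72-\textstyle\sum(c_i+3)-8b. \]
By \ref{basic}, $f$ is Galois if and only if $l=0$, and this gives the first assertion. If $l\geq1$, write $f^*D=2E+C$ for a component $D$ of type $\tC_c$. The curve $C$ is rational and is not contracted by $\pi$. So $X^\circ$ is not Abelian, and $e(X^\circ)=24$.
\end{proof}

\begin{say}\label{semidef}
Suppose that $f$ is not Galois. If $B$ is of type $m\tC_1+a\tC_0+b\tA$, then \eqref{eq:48} reads $4m+3a+8b=48$. So $a=4j$ and $m+3j+2b=12$, which is case (2) of Theorem \ref{main}. Otherwise some $c_i\geq2$, and by the Hodge index theorem all the other $c_j$ vanish. This case is the subject of Section \ref{sec:indef}.

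Let $\bS$ be obtained by contracting the components of type $\tC_0$ and $\tA$, and let $Z$ be the normalization of $\bS$ in the Galois closure of $f$. Over a singular point of $\bS$ the map $Z\to\bS$ is locally $\C^2\to\C^2/G$. Together with \ref{model}, this shows that $Z$ is smooth and that $2K_Z$ is the pull-back of the sum of the components with $c_i\geq1$. There are three possibilities.
\begin{itemize}
\item All $c_i=0$. Then $K_Z=0$, and $\mathfrak S_3$ acts symplectically on $Z$.
\item $\max c_i=1$. The components of type $\tC_1$ are fibres of a genus one fibration of $S$, so $\kappa(Z)=1$. The local monodromy at a cusp is not cyclic, so $f$ does not come from a base change. Hence over a general fibre $f$ is a connected \'etale cover of degree $3$.
\item $c=\max c_i\geq2$. Then $K_Z$ is nef and $K_Z^2=3(c-1)$, so $Z$ is of general type.
\end{itemize}
\end{say}

\begin{proof}[Proof of Theorem \ref{split}]
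If $f$ is Galois, $\EE$ is the sum of two eigensheaves. Conversely, let $\EE=\mathcal L^{-1}\oplus\mathcal M^{-1}$. Since $\pi$ is a birational morphism, a $2$-form regular on the smooth locus of $X$ is regular on $X^\circ$. So $h^0(\omega_X)=1$. By duality $f_*\omega_X=\oo_S\oplus\mathcal L\oplus\mathcal M$, and therefore $H^0(\mathcal L)=H^0(\mathcal M)=0$.

Let $z,w$ be local generators of $\mathcal L^{-1},\mathcal M^{-1}$. By \cite[Section 2]{M85} the multiplication of $f_*\oo_X$ has the form
\begin{gather*}
z^2=2(a_1^2-a_2a_4)+a_1z+a_2w,\qquad w^2=2(a_4^2-a_1a_3)+a_3z+a_4w,\\
zw=a_2a_3-a_1a_4-a_4z-a_1w,
\end{gather*}
where $a_1$ and $a_4$ represent global sections of $\mathcal L$ and $\mathcal M$. So $a_1=a_4=0$, and $(z,w)\mapsto(\zeta z,\zeta^2w)$ is an automorphism of $X$ over $S$.
\end{proof}

\begin{remark}\label{correction}
The cover of \cite[5.1]{GP}, presented there as split, is of type $8\tC_0+3\tA$. It exists, but it is non-split. The class $L$ proposed there as a summand of $\EE^\vee$ is not integral. Otherwise the expression for $3L$ would exhibit an even set of four disjoint smooth rational curves, whereas a nonempty even set on a K3 surface has $8$ or $16$ elements \cite{N75}.
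\end{remark}

\section{Covers of Kodaira dimension zero: the indefinite case}\label{sec:indef}

In this section $B$ consists of a curve $D$ of type $\tC_c$ with $c\geq2$, of curves $N_1,\dots,N_a$ of type $\tC_0$, and of $b$ components of type $\tA$. By \eqref{eq:48},
\begin{equation}\label{eq:45}
c+3a+8b=45.
\end{equation}
The discriminant cover $W\to S$ gives a divisor $L$ with $2L\sim D+\sum N_i$. Put $h=\chi(L)=2+(c-1-a)/4$. Then
\begin{equation}\label{eq:ca}
c=3h+6-2b,\qquad a=13-h-2b.
\end{equation}

\begin{lemma}\label{hbound}
We have $h^0(L)=h$, $h^1(L)=0$ and $h^2\leq c$.
\end{lemma}
\begin{proof}
The $\Q$-divisor $L-\frac12\sum N_i\equiv\frac12D$ is nef and big, so $L$ has no higher cohomology by the Kawamata--Viehweg theorem. As $(L-D)\cdot D<0$, the space $H^0(L)$ injects into $H^0(D,L|_D)$. Since $L\cdot D=c-1$, Lemma \ref{plucker} applies.
\end{proof}

\subsection{The code}
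We call \emph{places} the $c$ cusps of $D$ and the $b$ components of type $\tA$. Let $\iota$ be the involution of $W$. Over a cusp, $W$ has an $A_2$ point. Over a component of type $\tA$ it has two $A_2$-configurations, exchanged by $\iota$. Let $W^*\subset W$ be the complement of the preimages of the places, and put
\[ \mathcal C=H^1(W^*,\F_3)^-,\qquad k=\dim\mathcal C, \]
where the minus sign denotes the anti-invariant part. The link of an $A_2$ point or configuration has fundamental group $\Z/3\Z$. So restriction to a link gives, for each place, a linear form on $\mathcal C$, defined up to sign. We call it the \emph{coordinate} at that place.

A nonzero word $\psi\in\mathcal C$ defines a connected \'etale cyclic triple cover of $W^*$. Since $\iota^*\psi=-\psi$, its composition with $W^*\to S$ is Galois with group $\mathfrak S_3$. Taking the quotient by a transposition and normalizing, we get a triple cover $f_\psi$ of $S$. It is simply branched along $D+\sum N_i$. It is totally ramified exactly over the places where the coordinate of $\psi$ is nonzero. The cover $f$ itself comes from a word $\psi_0$ with no zero coordinate.

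\begin{lemma}\label{words}
Let $0\neq\psi\in\mathcal C$ have zero coordinate at exactly $c'$ cusps and $b'$ components of type $\tA$. Then $b'\leq1$. If $b'=1$, then either $c'=1$, or $c'=4$ and $c\neq6$.
\end{lemma}
\begin{proof}
Let $\bS$ be as in \ref{semidef}, so that $e(\bS)=24-a-2b$. Let $Y\to\bS$ be the triple cover induced by $f_\psi$. Counting the points in the fibres gives
\[ e(Y)=3(24-a-2b)-a-2(b-b')-2-(c-c'). \]
By \ref{model}, the singularities of $Y$ are $a$ nodes and $3b'+c'$ points $A_2$. Using \eqref{eq:45}, the minimal resolution of $Y$ has Euler number $25+8b'+3c'$.

Write the pull-back of $D$ as $2E+C$. By \ref{model}, both $E$ and $C$ are rational curves with $c'$ cusps, and $E\cdot C=2(c-c')$. Moreover $K_Y=E$, so adjunction gives $K_Y^2=c'-1$. By Noether's formula,
\[ \chi(\oo_Y)=2+n,\qquad n=\frac{c'+2b'}{3}. \]
Thus $n$ is an integer, $h^0(K_Y)\geq n+1$ and $h^0(E,K_Y|_E)\geq n$. Lemma \ref{plucker} gives $n^2\leq c'=3n-2b'$, that is, $2b'\leq n(3-n)$. Hence $b'\leq1$, and if $b'=1$ then $(n,c')=(1,1)$ or $(2,4)$.

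Suppose $(b',c',c)=(1,4,6)$. Then $K_Y$ is nef and $K_Y\cdot(K_Y-C)=3-4<0$. So $H^0(K_Y)$ injects into $H^0(C,K_Y|_C)$. We get three independent sections of a line bundle of degree $4$ on a rational curve with four cusps, and Lemma \ref{plucker} gives $6\geq8$, a contradiction.
\end{proof}

\subsection{The anti-invariant lattice}
An irreducible curve of positive square on a K3 surface moves in a base point free linear system \cite{SD}. So we can take a smooth curve $D_t\in|D|$, close to $D$ in a general pencil. Let $W_t\to S$ be the double cover branched on $D_t+\sum N_i$. By Lemma \ref{hbound} it has $q=0$ and $p_g=1+h$, and its Euler number is $46+2c-2a=8h+32$.

The invariant part of $H_2(W_t,\Q)$ is $H_2(S,\Q)$ with its form multiplied by $2$, and has signature $(3,19)$. Hence the anti-invariant sublattice $\Gamma$ of $H_2(W_t,\Z)/\mathrm{torsion}$ has signature $(2h,6h+8)$. The invariant part has determinant $-2^{22}$ modulo squares, and $6h+8$ is even. So unimodularity shows that
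\begin{equation}\label{eq:det}
\det\Gamma\text{ is a square in }\Q.
\end{equation}
The lattice $\Gamma_3=\Gamma\otimes\Z_3$ is an orthogonal summand of a unimodular $\Z_3$-lattice, so it is unimodular.

The manifold $W_t$ is obtained, compatibly with the involutions, by attaching $c+2b$ pieces $V_i$ to a deformation retract of $W^*$. These are the Milnor fibres of the $A_2$ points and neighbourhoods of the $A_2$-configurations. Each $V_i$ is homotopy equivalent to a wedge of two $2$-spheres and has intersection lattice $A_2(-1)$. The quotient of a Milnor fibre by the involution is a ball, so the involution acts on its $H_2$ as $-1$. Therefore the anti-invariant part of $\bigoplus H_2(V_i,\Z)$ is
\[ P=A_2(-1)^{\oplus c}\oplus A_2(-2)^{\oplus b}, \]
and it embeds in $\Gamma$. Let $T$ be the orthogonal complement of $P_3=P\otimes\Z_3$ in $\Gamma_3$.

\begin{lemma}\label{lattice}
We have $b\geq2$ and $h+10-3b\leq2k\leq4$. If $h+10-3b=2k$, then the form on $T$ is $3$ times a unimodular form.
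\end{lemma}
\begin{proof}
The lattice $P$ is negative definite of rank $2c+2b=6h+12-2b$. This is at most $6h+8$, so $b\geq2$. By Lemma \ref{words}, a word which vanishes at two components of type $\tA$ is zero. Hence $k\leq2$.

The cohomology sequence of the pair $(W_t,W^*)$, excision and Poincar\'e duality give an exact sequence
\[ 0\to H^1(W_t,\F_3)^-\to\mathcal C\to P/3P\to H_2(W_t,\F_3)^-. \]
A word coming from $W_t$ has all its coordinates zero, since the $V_i$ are simply connected. So $H^1(W_t,\F_3)^-=0$. By duality and universal coefficients, $H_2(W_t,\Z_3)^-$ is then torsion free and $H_2(W_t,\F_3)^-=\Gamma_3/3\Gamma_3$.

The discriminant group of $P_3$ is $(\Z/3\Z)^{c+b}$. So, if $P'$ is the saturation of $P_3$ in $\Gamma_3$, the group $P'/P_3$ is killed by $3$, and the sequence identifies it with $\mathcal C$. Therefore $P'$, and with it $T$, has discriminant group $(\Z/3\Z)^{c+b-2k}$. It follows that
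\[ c+b-2k\leq\operatorname{rank}T=2h+2b-4. \]
By \eqref{eq:ca} this is the required inequality. In case of equality $T^\vee=\frac13T$, which is the last assertion.
\end{proof}

\begin{proposition}\label{three}
The triple $(c,a,b)$ is $(2,9,2)$, $(3,6,3)$ or $(4,3,4)$.
\end{proposition}
\begin{proof}
We know that $h\geq0$, $b\geq2$ and $\max(2,h^2)\leq c=3h+6-2b$. This is impossible for $b\geq5$, and for $b=4$ it forces $h=2$. For $b=2$, Lemma \ref{lattice} gives $h=0$. For $b=3$ we get $h\in\{1,2,3\}$. By \eqref{eq:ca}, it remains to exclude $(b,h)=(3,2)$ and $(3,3)$. In both cases Lemma \ref{lattice} gives $k=2$.

Let $(b,h)=(3,2)$, so that $c=6$. Each coordinate is nonzero on $\psi_0$, so it vanishes on exactly one of the other three lines of $\mathcal C\simeq\F_3^2$. The numbers $b'$ of these three lines add up to $3$, and their numbers $c'$ add up to $6$. By Lemma \ref{words} each line has $b'=1$, and then $c'=1$. This is a contradiction.

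Let $(b,h)=(3,3)$, so that $c=9$ and $\Gamma$ has rank $32$. Equality holds in Lemma \ref{lattice}, so there are units $\lambda_i\in\Z_3^*$ with
\[ \Gamma\otimes\Q_3\simeq\langle-2,-6\rangle^{\oplus9}\oplus\langle-4,-12\rangle^{\oplus3}\oplus\langle3\lambda_1,\dots,3\lambda_8\rangle. \]
By Springer's theorem \cite[Chapter VI, \S1]{Lam}, if a form over $\Q_3$ is written as $q_1\oplus3q_2$ with $q_1,q_2$ unimodular, then the Witt class of $q_1$ modulo $3$ depends only on the form. Hence $\Gamma_3/3\Gamma_3$ is the sum of $\langle1\rangle^{\oplus9}\oplus\langle-1\rangle^{\oplus3}$ and ten hyperbolic planes. Its determinant is $-1$, which is not a square in $\F_3$. This contradicts \eqref{eq:det}.
\end{proof}

\section{Examples of covers of Kodaira dimension zero}\label{sec:ex}

To finish the proof of Theorem \ref{main} we have to show that every type occurs.

\subsection{Examples of cases (1) and (2) of Theorem \ref{main}}
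The type $9\tA$ is given by the quotient of $(\C/\Z[\zeta])^2$ by $\operatorname{diag}(\zeta,\zeta^2)$.

Let $m+3j+2b=12$. Choose $d_1,d_2,d_3\in\C[t]$ of degrees $m,b,j$ with squarefree product, and put $d=d_1d_2^2d_3^3$. The equation $y^2=x^3+d(t)$ defines an elliptic K3 surface $S$, with $m$ fibres of type $II$, $b$ of type $IV$ and $j$ of type $I_0^*$. The endomorphism $1-\zeta$ of the generic fibre is a rational self-map of $S$ of degree $3$. So it defines a triple cover $X\to S$ with $X^\circ\simeq S$.

The nonzero points of the kernel are $(0,\pm\sqrt d)$. If $m=j=0$, they are rational over $\C(t)$, and the cover is Galois of type $6\tA$. Otherwise the Galois closure is obtained by adjoining $\sqrt d$. The curves of simple branching are then the components of odd multiplicity of $\operatorname{div}(d)$ on $S$. They are the $m$ cuspidal fibres and $4j$ smooth rational curves. By \eqref{eq:48} the type is $m\tC_1+4j\tC_0+b\tA$.

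\subsection{Examples of case (3) of Theorem \ref{main}}

\begin{lemma}\label{construct}
Let $\bS$ be a K3 surface with rational double points, and $D$ a rational curve with $c\geq2$ cusps in its smooth locus. Let $\bW\to\bS$ be a normal double cover with involution $\iota$, whose only branch curve is $D$. Let $\phi$ be a nonzero section of the pull-back of $\oo(3D)$ to $\bW$ such that:
\begin{itemize}
\item[(i)] $\phi\cdot\iota\phi=n^3$ for some $n\in H^0(\bS,\oo(2D))$;
\item[(ii)] all the multiplicities of $\operatorname{div}\phi$ are divisible by $3$;
\item[(iii)] at the point over each cusp of $D$, we have $\phi\in\mathfrak m\setminus\mathfrak m^3$.
\end{itemize}
Then $\xi^3-3n\xi-(\phi+\iota\phi)=0$ defines a triple cover of the minimal resolution of $\bS$, of type $\tC_c+(15-3c)\tC_0+c\tA$.
\end{lemma}
\begin{proof}
Let $Z\to\bW$ be the normalized cyclic cover given by $\rho^3=\phi$. By (ii) it has no branch curve. By (iii), $\phi$ is not a cube in the normal complete local ring over a cusp, so $Z$ has a single point there. The involution $\iota$ lifts by $\rho\mapsto n/\rho$, and $Z\to\bS$ is Galois with group $\mathfrak S_3$. The quotient by this lift is generated by $\xi=\rho+n/\rho$. Its only branch curve is $D$, which is of type $\tC_c$. We conclude by Lemma \ref{suff} and Proposition \ref{three}.
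\end{proof}

To check (ii) we use the following remark: if $v\cdot\iota v$ is a cube, and $v$ and $\iota v$ have finitely many common zeros, then $\operatorname{div}v$ is divisible by $3$.

In the three examples $\bW$ lies in a weighted projective space with a coordinate $s$ of weight $1$. We let $\iota$ be $s\mapsto-s$, and put $z=s^2$, $\bS=\bW/\iota$ and $D=\{z=0\}$. Outside $\{s=0\}$ the involution has finitely many fixed points. Once $\bS$ is known to have isolated singularities and $D$ to be reduced, $\bW$ is a complete intersection with isolated singularities, hence normal.

\begin{say}\label{ex2}\textbf{Two cusps.}
As in Rito's construction \cite[Section 3]{R15}, we combine two $3$-divisible sets of $A_2$ points on a bidouble cover of the plane. Let $\bW\subset\PP(1,2,2,3,3)$, with coordinates $s,x,y,v_1,v_2$, be given by
\[ v_1^2=x^3+z(y-z)^2,\qquad v_2^2=y^3+z(x-z)^2. \]
Then $\bS$ is the double plane branched on the two cuspidal cubics on the right-hand sides. Neither cubic passes through the cusp of the other, so their union has only double points. It is smooth along $z=0$. Hence $\bS$ is a K3 surface with rational double points, smooth along $D$. The curve $D$ is $w^2=x^3y^3$, where $w=v_1v_2$. It is rational with two cusps. Put
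\[ \phi=\bigl(v_1+s(y-z)\bigr)\bigl(v_2+s(x-z)\bigr). \]
The norms of the two factors are $x^3$ and $y^3$, which gives (i). The common zeros of $v_1\pm s(y-z)$ lie over the finite set $x=z(y-z)=0$. The same holds for the second factor, and (ii) follows. At the cusp $s=x=v_1=0$, the functions $s,x,v_1$ give a basis of $\mathfrak m/\mathfrak m^2$ and the second factor is a unit. So $\phi$ has order $1$. The other cusp is symmetric, and (iii) holds.
\end{say}

\begin{say}\textbf{Three cusps.}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $x_1,x_2,x_3$, and let $\ell$ be a general linear form in $x_1,x_2,x_3,z$. Let $\bW\subset\PP(1,1,2,2,2,3)$, with coordinates $s,\alpha,x_1,x_2,x_3,\beta$, be given by
\[ \alpha^2=e_1+z,\qquad 2\alpha\beta=e_2+2z\ell,\qquad \beta^2=e_3+z\ell^2. \]
Then $\bS\subset\PP^3$ is the quartic $(e_2+2z\ell)^2=4(e_1+z)(e_3+z\ell^2)$, that is,
\begin{equation}\label{eq:quartic}
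\Delta=4z(e_1\ell^2-e_2\ell+e_3),\qquad\text{where }\Delta=e_2^2-4e_1e_3.
\end{equation}
The curve $D$ is the tricuspidal plane quartic $\Delta=0$. Its cusps are the coordinate points, and $\bS$ is smooth there because $\ell\neq0$.

Put $z=1$ in \eqref{eq:quartic} and regard $\ell$ as a fourth variable. We get an affine threefold, of which $\bS\setminus D$ is a general hyperplane section. For $e_1\neq0$ its equation can be written
\[ (2e_1\ell-e_2)^2=(1+e_1)\Delta, \]
so outside a finite set its singularities are transversally $A_1$ or $A_2$. At a singular point with $e_1=0$ one finds in turn $e_2=0$, $e_3=0$ and $\ell=0$, so it is the origin. Hence $\bS$ has only rational double points.

Put $v_i=\beta-\alpha x_i+s(\ell-x_i)$ and $\phi=v_1\cdot\iota v_2$. We have
\[ v_i\cdot\iota v_i=e_3-e_2x_i+e_1x_i^2=x_i^3. \]
The common zeros of $v_i$ and $\iota v_i$ lie over the two lines $x_i=z\ell=0$, and neither line is contained in $\bS$. So (i) and (ii) hold.

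At the cusp $x_1=x_2=0$ we use the chart $\alpha=1$. There $s,x_1,x_2$ generate $\mathfrak m$, and $2\beta\equiv x_1+x_2$ modulo $\mathfrak m^2$. The tangent cone is $\lambda_+\lambda_-=0$, where $\lambda_\pm=\frac12(x_2-x_1)\pm\ell_0s$ and $\ell_0\neq0$ is the value of $\ell$. The linear parts of $v_1$ and $\iota v_2$ are $\lambda_+$ and $-\lambda_+$, while $v_3$ is a unit. So $\phi$ has order exactly $2$ at this cusp. By symmetry, at each of the other two cusps one factor of $\phi$ is a unit and the other has order $1$. Thus (iii) holds.
\end{say}

\begin{say}\textbf{Four cusps.}
We obtain $\bW$ by pulling back a triple cover of a four dimensional quadric. Let $q(p)=p_1^2+\zeta p_2^2+\zeta^2p_3^2$, and let $Q\subset\PP^5$ be the quadric $q(p)=q(r)$, where $p,r\in\C^3$. Let $\iota$ act by $r\mapsto-r$. Put
\begin{gather*}
u_i=p_i+r_i,\qquad \bar u_i=p_i-r_i,\qquad m_i=u_i\bar u_i,\\
\sigma+\delta=u_1u_2u_3,\qquad \sigma-\delta=\bar u_1\bar u_2\bar u_3.
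\end{gather*}
The equation of $Q$ is $m_1+\zeta m_2+\zeta^2m_3=0$. So on $Q$ we can write $m_i=\alpha+\zeta^{i-1}\beta$, and then $\sigma^2-\delta^2=\alpha^3+\beta^3$. Let $\widehat Q\to Q$ be defined by
\begin{equation}\label{eq:spectral}
y^3-3\alpha y-2\sigma=0.
\end{equation}
If $M_p$ is the symmetric matrix with zero diagonal and with $p_i$ in position $(j,k)$, where $\{i,j,k\}=\{1,2,3\}$, the left-hand side equals $\det(y-M_p)+r^{t}(y-M_p)r$. Eliminating $\sigma$ and putting $\gamma=y^2-\alpha$, we get
\begin{equation}\label{eq:H}
4\delta^2=\gamma^2(4\gamma-3y^2)-4\beta^3.
\end{equation}
Define
\[ \phi=(\zeta^2-\zeta)\,y\,\bar u_2u_3+\zeta^2u_1u_3^2-\zeta\,\bar u_1\bar u_2^2. \]
Expanding gives $\phi\cdot\iota\phi=m_1^3-4\sigma^2-6y\sigma(\alpha-\beta)-3y^2m_2m_3$. Substituting \eqref{eq:spectral} yields the first of the following identities; the second is immediate.
\begin{equation}\label{eq:ids}
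\phi\cdot\iota\phi=(m_1-y^2)^3,\qquad u_2\bar u_3\,\phi-\bar u_2u_3\,\iota\phi=-2m_1\delta.
\end{equation}

\emph{Claim. Outside a subset of codimension $3$, the variety $\widehat Q$ is smooth or has transversal $A_2$ singularities. The common zeros of $\phi$ and $\iota\phi$ have codimension at least $2$.}

If some $m_i$ is nonzero, then two of them are, say $m_2$ and $m_3$. There the functions $u_2,u_3,y,\gamma,\beta,\delta$ identify the affine cone over $\widehat Q$ with an open subset of $(\C^*)^2\times H$, where $H$ is the threefold \eqref{eq:H} minus the origin. The singular locus of $H$ is $\delta=\beta=\gamma=0$, and it is transversally $A_2$. By \eqref{eq:ids}, a common zero of $\phi$ and $\iota\phi$ satisfies $\gamma=\beta$ and $y\delta=0$. Then \eqref{eq:H} gives $\delta=y\beta=0$, which defines a curve in $H$.

The locus $m_1=m_2=m_3=0$ consists of eight planes, so it has codimension $2$ in $Q$. At a general point of $u=0$ or of $\bar u=0$ we have $\alpha=0\neq\sigma$, so $\widehat Q\to Q$ is \'etale. At a general point of one of the other planes, say $u_1=\bar u_2=\bar u_3=0$, we have $\alpha=\sigma=y=0$ and $2\,d\sigma=u_2u_3\,du_1\neq0$ on $Q$. So $\widehat Q$ is smooth there. This proves the claim.

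\smallskip
The group $G=SO(q)\times SO(q)$ acts on $Q$, transitively on $Q^0=\{q(p)\neq0\}$. Fix a basis of $\C^3$ in which $q=t_1^2-t_0t_2$. Let $(\varepsilon_i)$ and $(\varepsilon'_i)$, $i=0,1,2$, be its images under the two components of a general element of $G$. Put
\[ p=x_0^2\varepsilon_0+x_0x_1\varepsilon_1+(x_1^2-s^2)\varepsilon_2,\qquad r=s(x_0\varepsilon_1'+x_1\varepsilon_2'). \]
Then $q(p)=q(r)=s^2x_0^2$, and $p,r$ have no common zero. So we get an $\iota$-equivariant morphism $\PP^2\to Q$. Let $\bW\subset\PP(1,1,1,2)$ be the pull-back of $\widehat Q$. Its quotient $\bS$ is the sextic \eqref{eq:spectral} in $\PP(1,1,2,2)$, with coordinates $x_0,x_1,y,z$. We examine it in three parts.

\emph{The open set $zx_0\neq0$.} Here $\bW\to\bS$ is \'etale and $\PP^2$ maps to $Q^0$. By the claim and Kleiman's theorem on general translates \cite{K74}, the only singularities are $A_2$ points, and $\phi$ and $\iota\phi$ have finitely many common zeros.

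\emph{The curve $x_0=0$.} Put $w=x_1^2-z$, $M=M_{\varepsilon_2}$, $g=\det(y-wM)$ and $\ell=(\varepsilon_2')^{t}(y-wM)\varepsilon_2'$. In the plane with coordinates $x_1^2,y,z$, the curve is the cubic $g+zx_1^2\ell=0$, that is,
\[ (x_1^2+z)^2\,\ell(y,w)=w^2\ell(y,w)-4g(y,w). \]
The vectors $\varepsilon_2,\varepsilon_2'$ are general isotropic vectors. The discriminant of $g$ is $-108\beta^3$ evaluated at $(p,r)=(\varepsilon_2,0)$, so $g$ has three distinct roots $\lambda$. Each matrix $\lambda-M$ has rank $2$, so its quadratic form does not vanish identically on the smooth conic $q=0$. Hence $\ell g$ has four distinct roots. Then so does $\ell(w^2\ell-4g)$ when $\varepsilon_2'$ is scaled by a small constant, and hence for general $\varepsilon_2'$. Therefore the cubic is smooth, and $\bS$ is smooth along it where $x_1\neq0$. At $x_0=x_1=0$ the simple roots of $g$ give three nodes of $\bS$.

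\emph{The curve $D=\{z=0\}$.} It is a triple cover of the conic $q(p)=0$, with discriminant $108(\alpha^3-\sigma^2)=-108\beta^3$. On the conic $\beta$ has four simple zeros, $p=(1:\pm1:\pm1)$. Over each of them \eqref{eq:spectral} has a simple root and a double root, and at the double root $\gamma=0$ and $y\sigma\neq0$. Near this point $\gamma,\beta,s$ are local coordinates of the ambient space, and $\bW$ is defined by \eqref{eq:H}. The value of $\delta/s$ there is a nonzero linear form evaluated at $x_0\varepsilon_1'+x_1\varepsilon_2'$, so it is nonzero by generality. Hence $\bS$ is smooth at this point and $D$ has a cusp. The curve $D$ is connected and smooth outside these four cusps, so it is irreducible. It is rational by the Hurwitz formula.

\smallskip
Thus $\bS$ has only rational double points, and it is a K3 surface by adjunction. Condition (i) is the first identity in \eqref{eq:ids}. The curves $z=0$ and $x_0=0$ of $\bS$ are irreducible, so on each of them the cubic \eqref{eq:spectral} is the minimal polynomial of $y$. Hence $m_1-y^2$ does not vanish identically on them. So $\phi$ and $\iota\phi$ have finitely many common zeros on $\bW$, and (ii) holds.

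The point over a cusp is fixed by $\iota$, and $m_1-y^2=\beta-\gamma$ vanishes there. So $\phi\in\mathfrak m$. As $m_1\delta$ is a unit times $s$, the second identity in \eqref{eq:ids} shows that $\phi\notin\mathfrak m^2$. This proves (iii) and completes the proof of Theorem \ref{main}.
\end{say}

\section{Covers of positive Kodaira dimension}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{kod}]
Let $\widetilde X$ be the minimal resolution of $X$. The zero divisor of the pull-back of $\omega$ is supported over $B$, so $\kappa(X)$ is at most the Iitaka dimension of $B$. The positive part of the Zariski decomposition of $B$ is supported on $B$. Hence this dimension is at most $\nu(B)$.

Suppose that $\kappa(X)<\nu(B)$. If $\kappa(X)=0$ we are in case (a), by Theorem \ref{main}. So let $\kappa(X)=1$ and $\nu(B)=2$. The zero divisor of $\omega$ on $\widetilde X$ is contained in fibres of the elliptic fibration. It contains the curves contracted in $X$ and the strict transform of $R$. Therefore the fibration is a morphism on $X$, and $R$ is vertical.

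Let $F$ be a general fibre on $X$, and let $\Lambda=f_*F$, a nonzero nef class. Suppose $\Lambda^2=0$. Then $F\cdot f^*\Lambda=0$, and $f^*\Lambda$ is numerically proportional to $F$ by the Hodge index theorem. So every component of $B$ is orthogonal to $\Lambda$, contradicting $\nu(B)=2$. Thus $\Lambda^2>0$, and the images in $S$ of any two fibres meet.

By Zariski's lemma, the zero divisor of $\omega$ on $X^\circ$ is a nonempty sum $\sum k_iF_i$. Here $k_i\geq1$, and the $F_i$ are distinct fibres, each divided by its multiplicity. Let $F_i'$ be the corresponding fibre on $X$. The form $f^*\omega$ vanishes to order at least $k_i$ on every component of $F_i'$, so $F_i'$ is supported in $R$. Since $f|_R$ is injective and the images of two fibres meet, the sum has a single term.

If $k_1\geq2$, all the components of $F_1'$ are totally ramified. Then $f^*f_*F_1'=3F_1'$, which gives $\Lambda^2=0$, a contradiction. Hence $K_{X^\circ}=F_1$. By adjunction $\oo_{F_1}(2F_1)$ is trivial. The order of $\oo_{F_1}(F_1)$ is the multiplicity of the fibre \cite[Lemma III.8.3]{BHPV}, so this multiplicity is $1$ or $2$. We are in case (b), and $p_g(X)=h^0(F_1)\leq2$.

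The covers in case (a) have $p_g=1$, and they exist by Theorem \ref{main}. For an example with $p_g=2$, start from the cover in \ref{ex2}. It has $(c,b,h)=(2,2,0)$, so its code has dimension $2$ by Lemma \ref{lattice}. Choose a nonzero word $\psi$ vanishing at a component of type $\tA$. By Lemma \ref{words} it has $b'=c'=1$. The proof of that lemma shows that $K_Y$ is an irreducible curve with $K_Y^2=0$, and that $p_g(Y)\geq2$. So $\kappa(Y)=1$, while the branch locus of $f_\psi$ contains the curve $D$ with $D^2=2$. Thus $f_\psi$ is in case (b), and $p_g(Y)=2$.
\end{proof}

\end{document}
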